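\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\p{\partial}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\av#1{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The second Robin eigenvalue of convex domains]{On the second Robin eigenvalue of convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 49R05, 52A40, 58J50}
\keywords{Second Robin eigenvalue, shape optimization, convex domain}

\begin{abstract}
We prove that, for every negative Robin parameter, the disk is the unique maximizer of the second Robin eigenvalue among convex planar domains of given area. No symmetry or smoothness is assumed. The inequality was known for parameters in a bounded interval, and without convexity it fails for large negative parameters.
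\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with outward unit normal $\nu$, and let $\a\in\R$. We consider the Robin problem
\begin{align}\label{robin}
\begin{cases}
-\Delta u=\l u&\text{ in }\Omega,\\
\frac{\p u}{\p\nu}+\a u=0&\text{ on }\p\Omega,
\end{cases}
\end{align}
and list its eigenvalues with multiplicity as $\l_{1,\a}(\Omega)<\l_{2,\a}(\Omega)\le\cdots$. If $u_1>0$ is a first eigenfunction, then
\begin{align}\label{var}
\l_{2,\a}(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla u|^2+\a\int_{\p\Omega}u^2}{\int_\Omega u^2}:\ u\in W^{1,2}(\Omega)\setminus\{0\},\ \int_\Omega uu_1=0\right\}.
\end{align}
Let $\Omega^*$ be a ball with the volume of $\Omega$, and let $R$ be its radius.

For $\a<0$, Bareket \cite{Ba} conjectured that the disk maximizes the first eigenvalue at fixed area. Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} showed that spherical shells do better than the ball when $|\a|$ is large. Recent progress includes the case of weak coupling in all dimensions \cite{GKP,Nine} and the exact threshold in the plane \cite{DSZ}. Because the counterexamples have holes, one expects the ball to stay optimal for all $\a<0$ among convex domains.

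The same question arises for the second eigenvalue. At $\a=0$, the inequality $\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*)$ is the theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. At $\a=-1/R$, it is equivalent to Brock's inequality for the Steklov eigenvalue \cite{Br}. Bucur, Freitas and Kennedy \cite[Problem 4.41]{BFK} asked for its extension to an interval of negative parameters. Freitas and Laugesen \cite[Theorem A]{FL} proved it for all Lipschitz domains, with equality only for balls, when
\begin{align}\label{FLrange}
-\frac{n+1}{nR}\le\a\le0 .
\end{align}
Li, Wang and Wu \cite{LWW} treated nonpositively curved space forms for $\a$ between the Steklov and the Neumann values.

These proofs apply to domains of any topology, and so they cannot reach all negative parameters. The inequality is false for large $|\a|$ by \cite[Proposition 4.42]{BFK}, and the computations in \cite{AFK} indicate that annuli overtake the disk near $\a R=-3.61$. Results for all $\a<0$ were obtained by Laugesen \cite{La} among rectangular boxes, and by Krej\v{c}i\v{r}\'ik and Lotoreichik \cite{KL} for the exterior of a convex planar set. Our main result settles the problem for all bounded convex domains in the plane.

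\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded convex domain, and let $\Omega^*$ be a disk of the same area. Then for every $\a\le0$,
\begin{align*}
\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*).
\end{align*}
Equality holds if and only if $\Omega$ is a disk.
\end{theorem}

The theorem extends Brock's inequality, for convex planar domains, from the Laplace equation to the modified Helmholtz equation. For $k>0$, let $\sigma_{2,k}(\Omega)$ be the second eigenvalue $\sigma$ of the problem $\Delta u=k^2u$ in $\Omega$, $\p_\nu u=\sigma u$ on $\p\Omega$. Let $I_j$ denote the modified Bessel functions.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, for every $k>0$,
\begin{align*}
\sigma_{2,k}(\Omega)\le\sigma_{2,k}(\Omega^*)=\frac{kI_1'(kR)}{I_1(kR)}.
\end{align*}
Equality holds if and only if $\Omega$ is a disk.
\end{corollary}

We do not treat nonconvex simply connected domains or higher dimensions.

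The main difficulty is the orthogonality condition in \eqref{var}. For large $|\a|$, the function $u_1$ may concentrate near one boundary point, even if $\Omega$ is almost a disk. Weinberger's center of mass may then lie anywhere in $\Omega$. We therefore prove the required estimate for \emph{every} choice of origin in $\overline\Omega$. Our test functions are products of a function of the distance to the boundary and a radial vector field. The first factor goes back to Payne and Weinberger \cite{PW} and was used for the first Robin eigenvalue in \cite{FK,AFK}. It leads to moments of inertia of inner parallel curves, which were studied about their centroids in \cite{DKL}. We control these moments about an arbitrary origin by inequalities in the style of Bonnesen \cite{Os}. If the origin lies in a tail of the domain, we cut the tail off and compare the remaining boundary with an off-center circle. The numerical constants below are values of explicit elementary expressions and of the power series of $I_0$ and $I_1$.

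The paper is organized as follows. Section \ref{prelim} reduces the theorem to the construction of one test function for each origin. Section \ref{moments} contains the geometric inequalities, and Section \ref{tests} constructs the test functions. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{shape}.

\section{Preliminaries}\label{prelim}

In Sections \ref{prelim}--\ref{tests}, $\Omega$ is a convex domain of area $\pi$ that is not a disk, and $\a=-\b$ with $\b\ge3/2$. We write $d(x)$ for the distance to $\p\Omega$, so that $d\le1$ in $\Omega$. Arclength on $\p\Omega$ is denoted by $d\ell$ and curvature by $\kappa$.

The second eigenvalue of the unit disk is $-k^2$, where $k>0$ is determined by $kI_1'(k)=\b I_1(k)$; see \cite[Section 5]{FL}. The radial part of its eigenfunctions is $F(u)=I_1(ku)/I_1(k)$, which satisfies
\begin{align}\label{odeF}
F''+\frac{F'}{u}=\Big(k^2+\frac1{u^2}\Big)F,\qquad F(1)=1,\qquad F'(1)=\b .
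\end{align}
The number $-k^2$ is the infimum of the Rayleigh quotient over products of a radial function with the cosine of the polar angle. Hence $k^2$ is a convex function of $\b$.

\begin{lemma}\label{bessel}
The following hold.
\begin{enumerate}
\item $F(u)\ge ue^{-(\b-1)(1-u)}$ on $[0,1]$.
\item $4(\b-1)\le k^2\le\b^2+\dfrac{2\b^2(\b-1)}{2\b^2-\b+1}$.
\item For $\b=1.5,\ 2.5,\ 3$ we have $k^2\le2.2,\ 7.7,\ 11.1$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $g=F/u$ is positive and increasing, and it solves $(u^3g')'=k^2u^3g$ with $g(1)=1$ and $g'(1)=\b-1$. Integration gives $\b-1\le k^2/4$. Next, $v=g'/g$ satisfies $v'=k^2-v^2-3v/u$ and $v'(0)>0$. At a first zero of $v'$ we would have $v''=3v/u^2>0$, which is impossible. So $v\le\b-1$, and (1) follows.

The Bessel equation gives $d(k^2)/d\b=2k^2/(k^2+1-\b^2)$ for $\b>1$. Let
\[
\Phi(\b)=\b^2+\b-\frac12-\frac3{4\b-2}.
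\]
As $\b\to1$ we have $k^2\sim4(\b-1)$ and $\Phi\sim6(\b-1)$. At any point where $k^2=\Phi$, we find $d(k^2)/d\b=2\b+1<\Phi'$. Hence $k^2<\Phi$ for all $\b>1$. This implies (2), whose right side equals $\b^2+\b-\frac12-\frac{3\b-1}{2(2\b^2-\b+1)}\ge\Phi$.

Finally, $\b=kI_0(k)/I_1(k)-1$ is increasing in $k$. At $k^2=2.2,\ 7.7,\ 11.1$ its values are $1.505\ldots$, $2.504\ldots$, $3.005\ldots$, which proves (3).
\end{proof}

For $U\in W^{1,2}(\Omega,\R^2)$ put
\[
Q(U)=\int_\Omega\big(|\nabla U|^2+k^2|U|^2\big)-\b\int_{\p\Omega}|U|^2 .
\]
Choose an origin in $\overline\Omega$. By a \emph{test function} for this origin we mean
\[
U(x)=g(d(x))\,(|x|-r_0)_+\frac{x}{|x|},
\]
where $r_0\ge0$ and $g$ is a positive Lipschitz function on $[0,1]$ with $g(0)=1$. The following is a variant of Weinberger's center of mass argument.

\begin{lemma}\label{center}
Suppose that every origin in $\overline\Omega$ admits a test function with $Q(U)<0$. Then $\l_{2,\a}(\Omega)<-k^2$.
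\end{lemma}
\begin{proof}
For fixed $g$ and $r_0$, the test function depends continuously in $W^{1,2}$ on the origin $o$. So there are finitely many pairs $(g_j,r_j)$ and a continuous partition of unity $\chi_j$ on $\overline\Omega$ such that the corresponding test functions satisfy $Q(U_{j,o})<0$ whenever $\chi_j(o)>0$. Let
\[
A_o=\Big(\sum_j\chi_j(o)|U_{j,o}|^2\Big)^{1/2},\qquad U_o=A_o\frac{x-o}{|x-o|}.
\]
We have $|\nabla U_o|^2=|\nabla A_o|^2+A_o^2/|x-o|^2$ and $|\nabla A_o|^2\le\sum\chi_j(o)\big|\nabla|U_{j,o}|\big|^2$. Thus $Q(U_o)\le\sum\chi_j(o)Q(U_{j,o})<0$.

The vector field $o\mapsto\int_\Omega U_ou_1$ is continuous on $\overline\Omega$. At a boundary point it has negative inner product with every outward normal. By Brouwer's theorem it vanishes at some $o$. Both components of this $U_o$ are orthogonal to $u_1$, and one of them has Rayleigh quotient less than $-k^2$. Now apply \eqref{var}.
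\end{proof}

Given a test function, write $s=(|x|-r_0)_+$ and $f=s^2$. Then $f\in C^{1,1}$, and where $s>0$ we have $\frac12\Delta f=1+s/|x|\ge1+s^2/|x|^2$. Expanding $|\nabla U|^2$ and integrating the term $\frac12\nabla(g^2(d))\cdot\nabla f$ by parts gives
\begin{align}\label{Qbound}
Q(U)\le\int_\Omega G(d)f+\int_{\p\Omega}\Big(\frac12\p_\nu f-\b f\Big),\qquad\text{whenever }G\ge g'^2+k^2g^2 .
\end{align}
We estimate the first integral by using whole parallel curves, including the parts beyond the cut locus. Let $R_c\ge1$ be the circumradius of $\Omega$.

\begin{lemma}\label{parallel}
Suppose that $\p\Omega$ is smooth with $\kappa>0$. For a continuous $f\ge0$ on $\R^2$, let
\[
\Pi(t)=\frac1{2\pi}\int_{\p\Omega}f(x-t\nu)(1-t\kappa)\,d\ell .
\]
If $1\le T\le R_c$ and $G\ge0$ is nonincreasing on $[0,T]$, then
\[
\frac1{2\pi}\int_\Omega G(d)f\le\int_0^TG\,\Pi\,dt .
\]
\end{lemma}
\begin{proof}
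It suffices to treat $G=1_{[0,\tau)}$ with $\tau\le R_c$. Parametrize $\p\Omega$ by the normal angle $\vartheta$, and let $h_\xi(\vartheta)=(x(\vartheta)-\xi)\cdot\nu(\vartheta)$ be the support function about $\xi\in\R^2$. The equation $\xi=x(\vartheta)-t\nu(\vartheta)$ says that $h_\xi'(\vartheta)=0$ and $h_\xi(\vartheta)=t$. At such a point $(1-t\kappa)\,d\ell=h_\xi''\,d\vartheta$. By the area formula,
\[
2\pi\int_0^\tau\Pi\,dt=\int_{\R^2}f(\xi)\,n(\xi)\,d\xi,
\]
where $n(\xi)$ is the number of local minima of $h_\xi$ with value in $(0,\tau)$ minus the number of such local maxima.

Since $\max h_\xi\ge R_c\ge\tau$, for almost every $\xi$ we have $n(\xi)=N(\tau)-N(0)$, where $N(t)$ is the number of arcs that make up $\{h_\xi<t\}$. If $\xi\notin\overline\Omega$, then $N(0)=1\le N(\tau)$. If $\xi\in\Omega$, then $N(0)=0$, and $N(\tau)\ge1$ when $d(\xi)=\min h_\xi<\tau$. Therefore $n\ge1_{\Omega\cap\{d<\tau\}}$.
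\end{proof}

\section{Inequalities for the boundary moments}\label{moments}

Fix an origin in $\overline\Omega$. Let $h\ge0$ be the support function, and let $\av\cdot$ denote the mean over the normal angle. Put
\[
r_-=\min h=\min_{\p\Omega}|x|,\qquad r_+=\max h=\max_{\p\Omega}|x|,\qquad p=\frac{r_+-r_-}2 .
\]
Since $d\ell=(h+h'')\,d\vartheta$ and the area is $\pi$, we have $\av{h(h+h'')}=\av{h^2-h'^2}=1$. Define
\begin{align*}
L&=\frac1{2\pi}\int_{\p\Omega}d\ell=\av h,\\
S&=\frac1{2\pi}\int_{\p\Omega}|x|^2\kappa\,d\ell=\av{h^2+h'^2},\\
M&=\frac1{2\pi}\int_{\p\Omega}|x|^2\,d\ell=\av{h^3-hh'^2}.
\end{align*}
These quantities are continuous in the Hausdorff metric. Thus the formulas in this section may be derived for smooth boundaries and extended by approximation. We shall use
\[
y=L-1,\qquad z=M-1,\qquad w=S-M,\qquad Z=z+w .
\]
The isoperimetric inequality gives $y>0$. With $V=\av{(h-L)^2}$,
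\begin{align}\label{Z}
Z=2\av{h'^2}=2\av{h^2}-2=4y+2y^2+2V .
\end{align}

\begin{proposition}\label{bonnesen}
We have
\begin{align}\label{B1}
w\ge(1-p)(1+p+r_-+r_+)\,y .
\end{align}
If $p\ge1$ and $\delta=r_+-2$, then for every $\sigma\ge0$,
\begin{align}\label{B2}
w+\sigma Z\ge\Big(\sigma^2+2\sigma(2+\delta)-\frac{\delta^2}2\Big)y+\sigma(1+2\delta)-\sigma^2(1+\delta)-\frac{\delta^2(1+\delta)}{2(2+\delta)} .
\end{align}
\end{proposition}
\begin{proof}
For $r_-\le A\le r_+$, put $q=(r_+-A)/2$, $\mu=1-q+\sigma$ and $W=(r_+-h)(h-\mu)^2\ge0$. Using $\av{h'^2}=\av{h^2}-1$, we obtain
\begin{align*}
w+\sigma Z&=\av{(h-A)h'^2+(2+A+2\sigma)h^2-h^3}-1-A-2\sigma\\
&=\av{(h-A)h'^2+W}+\mu(2r_++\mu)L-r_+\mu^2-1-A-2\sigma .
\end{align*}
On $\{h\ge A\}$ the function under the last mean is at least $2|h'||h-\mu|\sqrt{(h-A)(r_+-h)}$. Since $h$ takes every value in $(A,r_+)$ at least twice, this set contributes at least
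\[
\frac2\pi\int_A^{r_+}(t-\mu)\sqrt{(t-A)(r_+-t)}\,dt=q^2(r_+-1-\sigma).
\]
Taking $A=r_-$ and $\sigma=0$ gives \eqref{B1}.

For \eqref{B2}, take $A=\delta\ge r_-$, so that $q=1$ and $\mu=\sigma$. The set $\{h<A\}$ contributes at least $-\av{(\delta-h)_+h'^2}$. Integration by parts and the inequality $(\delta-h)_+^2\le\delta^2(1-h/r_+)$ yield
\[
\av{(\delta-h)_+h'^2}=\frac12\av{(\delta-h)_+^2h''}\le\frac12\av{(\delta-h)_+^2(h+h'')}\le\frac{\delta^2}2\Big(L-\frac1{r_+}\Big).
\]
Collecting terms proves \eqref{B2}.
\end{proof}

\begin{proposition}\label{geo1}
If $0\le w<\frac43y$, then $z>0$ and $3y-\frac32w<z^2/M$.
\end{proposition}
\begin{proof}
Write $w=cy$ and $\zeta=2-c\in(\frac23,2]$. By \eqref{Z}, $z=Z-cy>0$. We first show that
\begin{align}\label{VZ}
2VZ\ge\frac1{\pi^2}\Big(\zeta+\frac{c^2}{32}\Big)^2 .
\end{align}
Let $m=(r_++r_-)/2$ and $n=(1-m)_+\le|L-m|$. Estimating the total variation of $(h-L)|h-L|$, we get
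\[
2(p^2+n^2)\le(r_+-L)^2+(L-r_-)^2\le2\pi\av{|h-L||h'|}\le\pi\sqrt{2VZ}.
\]
Put $j=1-p$. If $j\le c/4$, then $2p^2\ge\zeta+c^2/8$. If $j>c/4$, then \eqref{B1} gives $c\ge j(4-j-2n)$, and so
\[
2(p^2+n^2)-\zeta\ge j^2-2jn+2n^2\ge j^2/2\ge c^2/32 .
\]
This proves \eqref{VZ}.

Suppose that the proposition fails. With $v=z/M$, this means $y\ge2zv/(3\zeta)$. By \eqref{Z},
\begin{align*}
2VZ&=(z+cy)\big(z-(2+\zeta)y-2y^2\big)\le z^2-2\zeta zy-(4-\zeta^2+2z)y^2\\
&\le z^2\Big(1-\frac{4v}3\Big)-(4-\zeta^2+2z)\frac{4z^2v^2}{9\zeta^2}=\Phi-\frac{\Psi\Phi^2}{\zeta^2},
\end{align*}
where
\[
\Phi=\frac{z^2(1+z/3)^2}{(1+z)^2},\qquad\Psi=\frac{4(4+2z)(1+z)^2}{9(1+z/3)^4}.
\]
For $z\ge3$ this upper bound is negative, so $z<3$. Both $\Phi$ and $\Psi$ increase on $[0,3]$, and
\[
\Phi(0.25)<0.047,\quad\Phi(0.37)<0.093,\quad\Psi(0.25)>2.26,\quad\Psi(0.37)>\pi^2/4 .
\]
We contradict \eqref{VZ} in each of three ranges.

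\textbf{Case 1.} $z\ge0.37$. Then $2VZ\le\zeta^2/(4\Psi)<\zeta^2/\pi^2$.

\textbf{Case 2.} $z\le0.25$. Then $2VZ<0.047$, whereas the right side of \eqref{VZ} is at least $(13/18)^2/\pi^2>0.052$.

\textbf{Case 3.} $0.25\le z\le0.37$. The function $t-2.26\,t^2/\zeta^2$ increases on $[0,0.093]$, so $2VZ\le0.093-0.0195/\zeta^2$. For $\zeta\ge0.8$ we have $\zeta^2/\pi^2+0.0195/\zeta^2>0.095$. For $\zeta\le0.8$ we have $c^2/32\ge0.056\,\zeta$, so the right side of \eqref{VZ} is at least $0.1129\,\zeta^2$. Moreover $0.1129\,\zeta^2+0.0195/\zeta^2>0.0938$. Either way, \eqref{VZ} is violated.
\end{proof}

Define
\begin{align}\label{delta}
\delta_*(\b)=\begin{cases}1.8,&1.5\le\b\le2.5,\\ 1.6,&2.5<\b\le3,\\ 4.8/\b,&\b\ge3.\end{cases}
\end{align}

\begin{proposition}\label{geo2}
If $w<0$ and $r_+\le2+\delta_*(\b)$, then $z>0$ and
\[
3y+\Big(\b+\frac1M\Big)|w|<\frac{z^2}M .
\]
\end{proposition}
\begin{proof}
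The inequality becomes stronger as $\b$ grows, so we may assume $\b=2.5$ or $\b\ge3$. By \eqref{B1}, $p>1$. Hence $z>Z\ge2\av{|h'|}^2\ge8p^2/\pi^2>\frac45$, and $1/M<\frac59$.

Put $\omega=\b-\frac13$, $\sigma=8/(9\omega)<\frac12$ and $\delta=r_+-2$. Since $z^2/M\ge(8z-4)/9$, inequality \eqref{B2} gives
\[
\frac{z^2}M+\Big(\b+\frac1M\Big)w-3y\ge\omega(w+\sigma Z)-\frac49-3y\ge E_1y+E_2,
\]
where
\begin{align*}
E_1&=\frac89(4+2\delta+\sigma)-3-\frac{\omega\delta^2}2,\\
E_2&=\frac89\big(1+2\delta-\sigma(1+\delta)\big)-\frac49-\frac{\omega\delta^2(1+\delta)}{2(2+\delta)} .
\end{align*}
Both are concave in $\delta\ge0$ and positive at $\delta=0$. It remains to check them at $\delta=\delta_*(\b)$.

For $\b=2.5$ and $\delta=1.8$, we find $E_1>0.6$ and $E_2>0.03$. For $\b\ge3$ and $\delta=4.8/\b\le1.6$, we have
\[
\omega\delta=4.8-\frac\delta3,\qquad0.1646\,\delta\le\frac89\sigma\le0.1852\,\delta,\qquad\frac{1+\delta}{2+\delta}\le\frac{13}{18}.
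\]
Therefore $E_1\ge0.555-0.458\,\delta+\delta^2/6>0$ and $E_2\ge0.444-0.141\,\delta-0.065\,\delta^2>0$.
\end{proof}

\section{Test functions for $\l_{2,\a}$}\label{tests}

We keep the origin and the notation of Section \ref{moments}. In the first two propositions $r_0=0$, so that $U=g(d)x$. There we regard $g$ as a function of $u=1-t$, where $t=d(x)$, and primes denote derivatives in $u$. For $f=|x|^2$,
\begin{align}\label{cubic}
\Pi=M-(S+2)t+3Lt^2-t^3=u^3+zu-wt+3yt^2 .
\end{align}
If $G=g'^2+k^2g^2$ is nondecreasing in $u$, then \eqref{Qbound} and Lemma \ref{parallel} give
\begin{align}\label{Qpoly}
\frac{Q(U)}{2\pi}\le\int_0^1G\,\Pi\,du+1-\b M .
\end{align}
By approximation, this holds without any smoothness of $\p\Omega$.

\begin{proposition}\label{test1}
If $w\ge\frac43y$, then some test function has $Q(U)<0$.
\end{proposition}
\begin{proof}
Take $g=F/u=g_0(1+k^2u^2/8+k^4u^4/192+\cdots)$. Then $G=g_0^2\sum c_ju^{2j}$ with all $c_j>0$, and
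\[
c_0=k^2,\qquad c_1=\frac{5k^4}{16},\qquad c_2=\frac{7k^6}{192}.
\]
From $(u^3g')'=k^2u^3g$ we get $\int Gu^3=\b-1$ and $\int Gu=\b-g_0^2$. With $q_j=\int_0^1Gt^j\,du$, inequality \eqref{Qpoly} becomes
\[
\frac{Q(U)}{2\pi}\le-g_0^2z-q_1w+3q_2y .
\]
By Lemma \ref{bessel}, $q_1\ge k^2g_0^2/2\ge g_0^2$. Since $z+w>4y$, it follows that $g_0^2z+q_1w>(\frac83g_0^2+\frac43q_1)y$. Finally, with $\tau=k^2/12$,
\[
\frac83+\frac{\frac43q_1-3q_2}{g_0^2}=\frac83+\sum_{j\ge0}\frac{c_j\big(\frac43-\frac6{2j+3}\big)}{(2j+1)(2j+2)}\ge\frac83-4\tau+\frac{\tau^2}2+\tau^3\ge\frac16 .
\]
Hence $Q(U)<0$.
\end{proof}

\begin{proposition}\label{test2}
Suppose that $z>0$ and that one of the following holds:
\begin{enumerate}
\item $w\ge0$ and $3y-\frac32w<z^2/M$;
\item $w<0$ and $3y+(\b+1/M)|w|<z^2/M$.
\end{enumerate}
Then some test function has $Q(U)<0$.
\end{proposition}
\begin{proof}
In case (1), let $\eta=0$ and choose $\e>0$ with $3y-\frac32w\le\e<z^2/M$. In case (2), let $\eta=-w$ and $\e=3y$. In both cases
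\begin{align}\label{cond}
\e M+\eta(\b M+1)<z^2,
\end{align}
and in particular $\eta+\e<z$. Put $P=u^3+\chi$ with $\chi=zu+\eta t+\e t^2$. Since $\int_0^\tau t\,dt\ge\frac32\int_0^\tau t^2\,dt$ for $\tau\le1$, we have $\int_0^\tau\Pi\,dt\le\int_0^\tau P\,dt$. So $\Pi$ may be replaced by $P$ in \eqref{Qpoly}.

\textbf{Step 1.} Let $g$ minimize $\int_0^1(g'^2+k^2g^2)P\,du$ subject to $g=1$ at $u=1$. We claim that $G=g'^2+k^2g^2$ is nondecreasing in $u$.

As $P>0$ on $[0,1]$, the minimizer solves $Pg'=k^2\int_0^uPg$ and is positive and increasing. Therefore
\[
G'=2g'\Big(2k^2g-\frac{P'}Pg'\Big)\ge2k^2gg'\Big(2-\frac{(P')_+}{P^2}\int_0^uP\Big).
\]
The function $\chi$ is a nonnegative combination of $u$, $1$ and $1-u+u^2$. It follows that $\int_0^u\chi\le\frac43u\chi$. Also $u\chi'\le zu\le\chi$. Thus
\[
(P')_+\int_0^uP\le(3u^3+\chi)\Big(\frac{u^3}4+\frac{4\chi}3\Big)\le2P^2,
\]
which proves the claim. Hence \eqref{Qpoly} applies to this $g$, with $P$ in place of $\Pi$.

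\textbf{Step 2.} We compare the minimizer with $\sqrt M\,F\phi$, where $\phi=N^{-1/2}$ and $N=u^2+z$. Set $\Xi=\frac12(P'-P/u)$, that is,
\[
\Xi=u^2-\frac\eta{2u}+\frac\e2\Big(u-\frac1u\Big).
\]
Using \eqref{odeF} and integrating by parts twice, we find that the energy of $\sqrt M\,F\phi$ equals
\[
\b M-\Xi(1)+M\int_0^1F^2B\,du,\qquad B=P\Big(\phi'^2-\frac{\phi^2}{u^2}\Big)+(\phi^2\Xi)' .
\]
Direct calculation gives $uN^2B=-z^2+\eta e_1+\e e_2$, where
\begin{align*}
e_1&=\frac{tu^3}N+N\Big(1-\frac1{2u}\Big)+u\le z\Big(1-\frac1{2u}\Big)+\frac{3u}2,\\
e_2&=\frac{t^2u^3}N+N\Big(2-\frac u2-\frac1{2u}\Big)+u(1-u^2)\le z+\frac{3u-u^3}2\le M .
\end{align*}
Here we used $u^2\le N$. Thus $uN^2B\le-E$, where
\[
E=z^2-\e M-\eta M\Big(1-\frac1{2u}\Big)-\eta\Big(\frac{3u}2-1+\frac1{2u}\Big).
\]
By \eqref{cond}, $E\ge z^2-\e M-\eta(M/2+1)>0$.

Let $\varrho=e^{-2(\b-1)t}$ and $J=\int_0^1u\varrho\,du$. Since $N\le M$, and $F^2\ge u^2\varrho$ by Lemma \ref{bessel}, we obtain
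\[
\frac{Q(U)}{2\pi}\le\frac\eta2-\frac1M\int_0^1u\varrho E\,du .
\]
Integrating $(u\varrho)'$ shows that $\int_0^1\varrho\,(u-\frac12)\,du=\b J-\frac12$. Moreover
\[
\int_0^1\varrho\Big(\frac{3u^2}2-u+\frac12\Big)du-J=\frac12\int_0^1\varrho\,(3u-1)(u-1)\,du\le0,
\]
because $\varrho$ is increasing, while $(3u-1)(u-1)$ has mean zero and changes sign once, from positive to negative. Altogether,
\[
\frac{Q(U)}{2\pi}\le-\frac JM\big(z^2-\e M-\eta(\b M+1)\big)<0 .\qedhere
\]
\end{proof}

It remains to treat origins that are far from one end of the domain. Now we take $r_0>0$ and $g(t)=e^{-\gamma t}$. Given $\bar k\ge k$ and $T\in\{1,\infty\}$, define
\[
G(t)=(\gamma^2+\bar k^2)e^{-2\gamma t},\qquad q_j=\int_0^TGt^j\,dt,\qquad D=q_0-\b,
\]
and
\[
K(r)=q_2\Big(3-\frac{r_0}{r+3/(4\gamma)}\Big).
\]
Note that $q_2\le q_1/\gamma$ and $q_3\le3q_2/(2\gamma)$.

\begin{lemma}\label{tail}
Let $0<a\le1$, $b>a$ and $s_\pm=b\pm a$. Suppose that $r_+-r_->2$ and $r_0=r_+-s_+>0$. If $T=\infty$, suppose also that $r_+>2+2/\gamma$. Assume that, for some $\Lambda>0$,
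\begin{enumerate}
\item $0\le D\le q_1/b$ and $K(r_+)\le q_1s_+s_-/b$;
\item $\Lambda\ge\xi-q_1\xi^2$ for $0\le\xi\le s_+/r_+$;
\item $\Lambda r_0\ge K(r_0)$ and $\Lambda+\frac53q_1-1\ge Ds_-$.
\end{enumerate}
Then $Q(U)\le-2\pi\mathcal M$, where
\[
\mathcal M=q_1a^2+\Big(\frac{q_1}b-D\Big)\frac{s_+^3-s_-^3}{3\pi}-\Lambda-\frac{K(r_0)^2}{\pi(2.8\,q_1-Ds_-)}-\frac{q_4}{4r_0}.
\]
If $r_+$ is increased while $a$, $b$ and $\Lambda$ stay fixed, then \textup{(1)--(3)} remain true and $\mathcal M$ increases.
\end{lemma}
\begin{proof}
The last assertion is immediate from the definitions. By approximation, we may assume that $\p\Omega$ is smooth with $\kappa>0$ and that the origin is an interior point. (The approximating domains can be chosen with area $\pi$ and with $r_+$ no smaller than before.)

On $\p\Omega$, write $r=|x|$ and $s=(r-r_0)_+$, and let $\theta\in[0,\pi/2)$ be the angle between $x$ and $\nu$. Let $\Gamma=\{x\in\p\Omega:r>r_0\}$. The normal angle differs from the polar angle by $\pm\theta$, and $|dr|=\sin\theta\,d\ell$. Integration by parts therefore gives
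\begin{align}\label{polar}
\int_{\p\Omega}\psi(r)\kappa\,d\ell=\int_{\p\Omega}\Big(\psi(r)\frac{\cos\theta}r+\psi'(r)\,\theta\sin\theta\Big)d\ell
\end{align}
for every Lipschitz function $\psi$.

\textbf{Step 1. Reduction to the boundary.} Let $x\in\Gamma$. We have $|x-t\nu|^2=(r-t\cos\theta)^2+t^2\sin^2\theta$, and hence $|x-t\nu|\ge r-t\cos\theta+t^2\sin^2\theta/(2r+t)$. Consequently
\[
f(x-t\nu)\le(|x-t\nu|-r_0)^2\le(s-t\cos\theta)^2+t^2\sin^2\theta\Big(1-\frac{2r_0}{2r+t}\Big).
\]
On $\p\Omega\setminus\Gamma$, whose length is at most $2\pi r_0$, we have $|x-t\nu|^2\le r_0^2+t^2$, and so $f(x-t\nu)\le t^4/(4r_0^2)$.

In the curvature term of $\Pi$ we use convexity of $f$, which gives $f(x-t\nu)\ge f-t\p_\nu f$. Differentiating $f$ twice along $\p\Omega$ and integrating shows that
\[
\int_{\p\Omega}\kappa\,\p_\nu f\,d\ell=2\int_\Gamma\Big(1-\frac{r_0}r\cos^2\theta\Big)d\ell .
\]
Together with \eqref{polar} for $\psi=s^2$, these estimates yield $\Pi(t)\le P(t)$ for all $t\ge0$, where
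\[
P(t)=\frac1{2\pi}\int_\Gamma\Big[s^2-t\Big(2s\cos\theta+\frac{s^2}r\cos\theta+2s\theta\sin\theta\Big)+t^2\Big(3-\frac{2r_0}{2r+t}\Big)\Big]d\ell+\frac{t^4}{4r_0}.
\]
This function is convex in $t$.

We claim that $\int_\Omega G(d)f\le2\pi\int_0^TGP\,dt$. For $T=1$, this is Lemma \ref{parallel}. For $T=\infty$, apply that lemma to the function $\tilde G$ that equals $G$ on $[0,1]$, equals $G(1)/2$ on $(1,1+1/\gamma]$, and vanishes afterwards. This is allowed because $R_c\ge r_+/2>1+1/\gamma$. On $(1,\infty)$, the difference $G-\tilde G$ has vanishing moments of orders $0$ and $1$, and its signs are $+,-,+$. Since $P$ is convex, $\int\tilde GP\le\int GP$, and the claim follows.

By Jensen's inequality, $\int_0^TGt^2\big(3-\frac{2r_0}{2r+t}\big)dt\le K(r)$. The area constraint gives $\int_\Gamma r\cos\theta\,d\ell\le2\pi$. So \eqref{Qbound} implies
\begin{align}\label{lagr}
-\frac{Q(U)}{2\pi}\ge\frac1{2\pi}\int_\Gamma\mathcal L\,d\ell-\Lambda-\frac{q_4}{4r_0},
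\end{align}
where
\[
\mathcal L=2q_1s(\theta\sin\theta+\cos\theta)+\Big(\Lambda r+\frac{q_1s^2}r-s\Big)\cos\theta-Ds^2-K(r).
\]
The expression in large parentheses is nonnegative by (2).

\textbf{Step 2. The part where $s\ge s_-$.} Define $\theta_*(s)\in[0,\pi/2]$ by $2bs\cos\theta_*=s^2+s_+s_-$. This is the polar equation of a circle of radius $a$ whose center is at distance $b$ from the pole. Hence $\int_{s_-}^{s_+}2s\theta_*\,ds=\pi a^2$. Differentiating in $\theta$ shows that
\[
\theta\sin\theta+\cos\theta\ge\theta_*\sin\theta+\cos\theta_*\qquad\text{for }0\le\theta\le\pi/2 .
\]
By (1), it follows that
\[
\mathcal L\ge\Big(2q_1s\theta_*+\Big(\frac{q_1}b-D\Big)s^2\Big)\sin\theta .
\]
Since $a\le1$, we have $r_-<r_+-2\le r_0+s_-$. So $s$ takes every value in $(s_-,s_+)$ at least twice. This part of $\Gamma$ thus contributes to \eqref{lagr} at least the first two terms of $\mathcal M$.

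\textbf{Step 3. The part where $s<s_-$.} Here we use $\theta\sin\theta\ge\frac\pi2(1-\cos\theta)$. It gives $\mathcal L\ge X(1-\cos\theta)+Y\cos\theta$, with
\[
X=\pi q_1s-Ds^2-K(r),\qquad Y=\Lambda r+\frac{q_1s^2}r+(2q_1-1)s-Ds^2-K(r).
\]
We have $K(r)-K(r_0)\le q_2\gamma s/3\le q_1s/3$. Therefore $Y\ge0$ by (3), and $X\ge cs-K(r_0)$ with $c=2.8\,q_1-Ds_->0$. Thus
\[
\mathcal L\ge-\frac2\pi\big(K(r_0)-cs\big)_+\,\theta\sin\theta .
\]
Apply \eqref{polar} to $\psi(r)=(K(r_0)-cs)_+^2/(2c)$. Its left side is nonnegative and $\int_{\p\Omega}r^{-1}\cos\theta\,d\ell=2\pi$, so
\[
\int_\Gamma\big(K(r_0)-cs\big)_+\,\theta\sin\theta\,d\ell\le2\pi\,\frac{K(r_0)^2}{2c}.
\]
This part of $\Gamma$ therefore contributes at least $-K(r_0)^2/(\pi c)$ to \eqref{lagr}, and the lemma is proved.
\end{proof}

\begin{proposition}\label{test3}
If $r_+-r_->2$ and $r_+>2+\delta_*(\b)$, then some test function has $Q(U)<0$.
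\end{proposition}
\begin{proof}
By the last assertion of Lemma \ref{tail}, it suffices to verify (1)--(3) and $\mathcal M>0$ at $r_+=2+\delta_*(\b)$.

\textbf{Case 1.} $\b\ge3$. Put $\e=1/\b\le\frac13$, so that $r_+=2+4.8\e$. Take $\gamma=\b$ and $T=\infty$, and let $\bar k^2$ be the upper bound in Lemma \ref{bessel}(2). Then
\[
q_1=\frac1{2-\e+\e^2}\in\Big[\frac12,\frac9{16}\Big],\qquad D=(1-\e)q_1,\qquad q_2=\e q_1,\qquad q_4=3\e^3q_1 .
\]
Choose
\[
b=\frac1{1-\e},\qquad a^2=1-\e+1.7\e^2,\qquad\Lambda=\frac1{4q_1}-q_1(0.64\,\e)^2 .
\]
Then $0.92\le a\le1$, $\Lambda\ge0.418$ and $Ds_-=q_1(1-a/b)\le0.39\,q_1$. Moreover
\[
s_+\le2+0.5\e+2.35\e^2,\qquad r_0\ge4.3\e-2.35\e^2\ge3.5\e .
\]

For (1), we have $D=q_1/b$ and $s_+s_-/b\ge\e(3-1.7\e+2.7\e^2)$. It is therefore enough to note that
\[
\frac{r_0}{r_++0.75\e}\ge\frac{4.3\e-2.35\e^2}{2+5.55\e}\ge1.7\e-2.7\e^2 .
\]
The last inequality is $0.9-6.385\e+14.985\e^2\ge0$, and this quadratic has negative discriminant.

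Condition (2) follows from $s_+/r_+\le1/(2q_1)-0.64\,\e$. In turn, this follows from $2.02-6.822\e+2.4\e^2\ge0$, which holds for $\e\le\frac13$.

For (3), we have $K(r_0)\le2.18\,\e q_1\le\Lambda r_0$ and $\Lambda+(\frac53-0.39)q_1>1$.

Finally, $a^2-1/(4q_1^2)\ge0.45\,\e^2$, and so
\[
\frac{\mathcal M}{q_1\e^2}\ge0.45+0.64^2-\frac{2.18^2}{2.41\,\pi}-\frac3{14}>0.01 .
\]

\textbf{Case 2.} $1.5\le\b\le3$. Take $T=1$ and the following parameters:
\[
\begin{array}{c|ccccc}
\text{range of }\b&\gamma&a&b&r_+&r_0\\ \hline
{[1.5,\,2.5]}&2.1&0.945&1.655&3.8&1.2\\
{[2.5,\,3]}&2.75&0.965&1.535&3.6&1.1
\end{array}
\]
On each interval the test function $U$ does not depend on $\b$. Since $k^2$ is convex in $\b$, so is $Q(U)$, and we need only check the endpoints. With $\bar k^2$ from Lemma \ref{bessel}(3), and rounding to four decimals, we obtain
\[
\begin{array}{cc|ccccccc|c}
\gamma&\b&D&q_1&q_2&q_4&K(r_0)&K(r_+)&\Lambda&\mathcal M\\ \hline
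2.1&1.5&0.0502&0.3455&0.1409&0.0498&0.3142&0.3821&0.523&>0.03\\
2.1&2.5&0.3401&0.6330&0.2582&0.0912&0.5756&0.7000&0.490&>0.06\\
2.75&2.5&0.2637&0.4911&0.1673&0.0468&0.3677&0.4543&0.458&>0.04\\
2.75&3&0.3793&0.6006&0.2045&0.0572&0.4497&0.5555&0.410&>0.11
\end{array}
\]
Conditions (1)--(3) hold in each row. This completes the proof.
\end{proof}

\section{Shape optimization of $\l_{2,\a}$}\label{shape}

\begin{proof}[Proof of Theorem \ref{main}]
By scaling, we may assume that $|\Omega|=\pi$. For $-\frac32\le\a\le0$, the assertion is the theorem of Freitas and Laugesen in the range \eqref{FLrange}. Let $\a=-\b<-\frac32$, and suppose that $\Omega$ is not a disk. Fix any origin in $\overline\Omega$. We find a test function with $Q(U)<0$ in each of the following cases.
\begin{enumerate}
\item If $w\ge\frac43y$, apply Proposition \ref{test1}.
\item If $0\le w<\frac43y$, apply Propositions \ref{geo1} and \ref{test2}.
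\item If $w<0$ and $r_+\le2+\delta_*(\b)$, apply Propositions \ref{geo2} and \ref{test2}.
\item If $w<0$ and $r_+>2+\delta_*(\b)$, then $r_+-r_->2$ by \eqref{B1}, and Proposition \ref{test3} applies.
\end{enumerate}
Lemma \ref{center} now gives $\l_{2,\a}(\Omega)<-k^2=\l_{2,\a}(\Omega^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Separation of variables gives the value $\b=kI_1'(kR)/I_1(kR)$ of $\sigma_{2,k}(\Omega^*)$, and shows that $\l_{2,-\b}(\Omega^*)=-k^2$. If $\Omega$ is not a disk, then $\l_{2,-\b}(\Omega)<-k^2$ by Theorem \ref{main}. Hence
\[
\int_\Omega\big(|\nabla u|^2+k^2u^2\big)<\b\int_{\p\Omega}u^2
\]
for all nonzero $u$ in the span of the first two Robin eigenfunctions. The min--max principle yields $\sigma_{2,k}(\Omega)<\b$.
\end{proof}

\end{document}
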